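\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}

\title{The dimensions of spaces of second-order automorphic forms\\ by way of abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{DO}, Diamantis and O'Sullivan determine the dimensions of the spaces of holomorphic second-order automorphic forms of even weight, and deduce an isomorphism of Eichler--Shimura type. The problem is due to Zagier, and such forms occur in his work with Kleban on percolation \cite{KZ}. Here we derive the dimension formulas, in their full generality, directly from the classical Riemann--Roch theorem. The isomorphism then follows quickly from its first-order counterpart.

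The idea is to divide by a modular form. If $h\neq0$ has weight $k$, the equation
\[
F|_k(\g-1)=L(\g)\,h
\]
says that $F/h$ is an abelian integral with periods $L(\g)$. The holomorphy of $F$ says that the poles of this integral are bounded by the zeros of $h$. Riemann--Roch counts the periods of such integrals, and this one count (Proposition A) serves for all weights, for cusp forms and modular forms alike.

Upper bounds for the dimensions were found in \cite{CDO}. The lower bounds in \cite{DO} come from twisted Poincar\'e series, which in weight 2 have to be continued analytically by spectral theory. Diamantis and Sim \cite{DS} and Sim \cite{Si} extend that method to higher order, and Deitmar's isomorphism \cite{De} takes its dimensions from \cite{DS}. We neither use nor reprove these analytic results.

The work closest to ours is the recent paper of Diamantis \cite{Di}, which builds rational bases of second-order cusp forms for $\G_0(N)$. It uses integrals with poles at $\infty$, of orders given by the Weierstrass gaps, together with a Riemann--Roch description of the principal parts of weight $k$ forms, in which the constant term is obstructed for $k=2$ (Lemmas 13--15 there). So integrals with poles, and the role of a constant term, are already in \cite{Di}. Moreover the level 27 form $B$ in Section 3 of that paper is a product of the kind we use in Section 5, and the example of \cite{KZ} also involves the integral of a form with a pole. Our simplification comes from always placing the poles at the zeros of $h$. There are then no principal parts to cancel and no special bases to choose.

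Two further ideas are classical. Lemma 7.1 is the computation in the traditional proof of Riemann--Roch (see \cite{FK}, III.4), read backwards. That the obstruction has weight $2-k$ is the familiar pattern of Serre duality, as in \cite{B}, Section 3, although no sheaf cohomology is needed below.

\section{Definitions and Statement of Results}

Let $\G\subset PSL_2(\mathbb R)$ be a Fuchsian group of the first kind (so of finite covolume) acting on the upper half plane $\HH$, and suppose that $\G\backslash\HH$ is not compact. Adding $p\geqslant1$ cusps gives a compact Riemann surface $X$, of genus $g$. Choose a representative $\ca$ of each cusp and a scaling matrix $\sigma_\ca$, which sends $\infty$ to $\ca$ and conjugates the stabilizer of $\ca$ to the group of integer translations. By \cite{I}, Proposition 2.6, $\G$ has a presentation with hyperbolic generators $\g_i$, elliptic generators $\epsilon_j$, generators $\pi_l$ of the stabilizers of $p$ inequivalent cusps, and relations
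\begin{equation}\label{pres}
[\g_1,\g_{g+1}]\cdots[\g_g,\g_{2g}]\,\epsilon_1\cdots\epsilon_r\,\pi_1\cdots\pi_p=1,\qquad \epsilon_j^{e_j}=1 .
\end{equation}

The weight $k$ is always even. Put $(F|_k\g)(z)=(cz+d)^{-k}F(\g z)$, where $(c,d)$ is the bottom row of $\g$, and extend linearly in $\g$. If $F$ is holomorphic on $\HH$ and fixed by all parabolic elements of $\G$, then $F|_k\sigma_\ca$ is a Laurent series in $q=e^{2\pi iz}$. We denote its order by $\ord_\ca F$. Polynomial growth at $\ca$ is equivalent to $\ord_\ca F\geqslant0$. Exponential decay is equivalent to $\ord_\ca F\geqslant1$, and in that case we say that $F$ vanishes at $\ca$.

Let $M_k$ and $S_k$ be the usual spaces of modular forms and cusp forms for $\G$. We recall from \cite{Sh}, Theorems 2.23 and 2.24, that
\begin{equation}\label{first}
M_k=0\ \ (k<0),\qquad M_0=\C,\qquad S_0=0,\qquad \dim S_2=g .
\end{equation}
The second-order spaces are the following.
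\begin{itemize}
\item $M_k^2$ consists of the holomorphic $F$ on $\HH$ that are fixed by all parabolic elements, have polynomial growth at every cusp, and satisfy $F|_k(\g-1)\in M_k$ for all $\g\in\G$.
\item $S_k^2$ consists of the $F\in M_k^2$ that vanish at every cusp and satisfy $F|_k(\g-1)\in S_k$ for all $\g\in\G$.
\end{itemize}
A bar over a space denotes the space of complex conjugates. We shall prove the three main theorems of \cite{DO}.

\begin{theorem}\label{thmS}
For even $k$,
\[
\dim S_k^2=\begin{cases}
0&\text{if $k\leqslant0$, or if $k=2$ and $g=0$,}\\
(2g+1)\dim S_2-1&\text{if $k=2$ and $g\geqslant1$,}\\
(2g+1)\dim S_k&\text{if $k\geqslant4$.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thmM}
For even $k$,
\[
\dim M_k^2=\begin{cases}
0&\text{if $k\leqslant-2$,}\\
g+1&\text{if $k=0$,}\\
(2g+1)\dim M_k&\text{if $k\geqslant2$.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thmH}
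Let $P_{k-2}$ be the space of complex polynomials of degree at most $k-2$, and let $H^1_!$ be the cohomology recalled in Section 6. For even $k\geqslant4$, period polynomials induce an isomorphism
\[
M_k^2/M_k\ \oplus\ \bar S_k^2/\bar S_k\ \cong\ H^1_!(\G,P_{k-2}).
\]
For $k=2$ and $g\geqslant1$ they induce an injection with one-dimensional cokernel, so that
\[
M_2^2/M_2\ \oplus\ \bar S_2^2/\bar S_2\ \oplus\ \C\ \cong\ H^1_!(\G,\C).
\]
For $k=2$ and $g=0$, both quotients and $H^1_!(\G,\C)$ are zero.
\end{theorem}

The arXiv version of \cite{DO} includes the summand $\C$ for every $g$. The last assertion shows that it must be dropped when $g=0$.

\section{Upper bounds for the dimensions}

We treat modular forms and cusp forms together. Let $\Sigma$ be a subset of the $p$ cusps and $\Sigma'$ its complement. Let $M_k(\Sigma)$ be the space of forms in $M_k$ that vanish on $\Sigma$. Let $M_k^2(\Sigma)$ be the space of $F\in M_k^2$ that vanish on $\Sigma$ and have $F|_k(\g-1)\in M_k(\Sigma)$ for all $\g$. Taking $\Sigma=\emptyset$ gives $M_k$ and $M_k^2$, and taking $\Sigma'=\emptyset$ gives $S_k$ and $S_k^2$.

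For a complex vector space $V$, let $\Hom_0(\G,V)$ be the space of homomorphisms $\G\to V$ that kill all parabolic elements. Elliptic elements are killed too, having finite order. By \eqref{pres}, such a homomorphism amounts to a free choice of values on $\g_1,\dots,\g_{2g}$. Hence $\Hom_0(\G,V)$ has dimension $2g\dim V$, and it is spanned by the maps
\[
Lv:\g\mapsto L(\g)v,\qquad L\in\Hom_0(\G,\C),\ v\in V .
\]

For $F\in M_k^2(\Sigma)$ put $\partial F(\g)=F|_k(\g-1)$. The identity $\tau\g-1=(\tau-1)\g+(\g-1)$ shows that $\partial F$ is a homomorphism. As in \cite{CDO}, we obtain an exact sequence
\begin{equation}\label{seq}
0\longrightarrow M_k(\Sigma)\longrightarrow M_k^2(\Sigma)\stackrel{\partial}{\longrightarrow}\Hom_0(\G,M_k(\Sigma)).
\end{equation}
Therefore
\begin{equation}\label{dim}
\dim M_k^2(\Sigma)=(2g+1)\dim M_k(\Sigma)-\dim\operatorname{coker}\partial ,
\end{equation}
and it remains to find the cokernel.

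\section{Exact dimensions of $M_k^2$, and of $S_k^2$ for $k\neq2$}

Everything rests on the next proposition. Its proof, in Sections 7 and 8, is independent of Sections 4--6.

\begin{propA}
Let $h$ be a nonzero element of $M_k(\Sigma)$. Then the space
\[
\{L\in\Hom_0(\G,\C):\ Lh=\partial F\text{ for some }F\in M_k^2(\Sigma)\}
\]
has codimension $\dim M_{2-k}(\Sigma')$ in $\Hom_0(\G,\C)$.
\end{propA}

\begin{corollary}\label{onto}
The map $\partial$ in \eqref{seq} is onto if $k\geqslant4$, and also if $k=2$ and $\Sigma'\neq\emptyset$.
\end{corollary}

\begin{proof}
In both cases $M_{2-k}(\Sigma')=0$, by \eqref{first}. So the image of $\partial$ contains every map $Lh$, and these span $\Hom_0(\G,M_k(\Sigma))$.
\end{proof}

With \eqref{dim}, this gives $\dim M_k^2$ for $k\geqslant2$ and $\dim S_k^2$ for $k\geqslant4$. For $M_0^2$, take $\Sigma=\emptyset$ and $h=1$ in Proposition A. As $M_0=\C$, the cokernel of $\partial$ has dimension $\dim S_2=g$, and so $\dim M_0^2=g+1$. Finally, \eqref{first} and \eqref{seq} give $M_k^2=0$ for $k<0$, and $S_k^2=0$ when $k\leqslant0$ or when $k=2$ and $g=0$. This proves Theorem \ref{thmM} and all but one case of Theorem \ref{thmS}.

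\section{Finding $\dim S_2^2$}

By \eqref{dim}, the following result supplies the remaining case.

\begin{corollary}\label{two}
If $g\geqslant1$, then $\partial(S_2^2)$ has codimension one in $\Hom_0(\G,S_2)$.
\end{corollary}

\begin{proof}
Apply Proposition A with $\Sigma'=\emptyset$ to a nonzero $h\in S_2$. Since $\dim M_0=1$, some $Lh$ lies outside $\partial(S_2^2)$. So the codimension is at least one.

Now let $\Sigma'$ consist of a single cusp $\ca$, and put
\[
W=\{F\in M_2^2(\Sigma):\ \partial F\in\Hom_0(\G,S_2)\}.
\]
By Corollary \ref{onto}, $\partial$ maps $W$ onto $\Hom_0(\G,S_2)$. The subspace $S_2^2$ of $W$ is cut out by one linear condition, the vanishing of the constant term at $\ca$. So the codimension is at most one.
\end{proof}

\section{The isomorphism of Eichler--Shimura type}

Let $k\geqslant2$, and let $\G$ act on $P_{k-2}\subset\C[T]$ by $|_{2-k}$. Write $Z^1$ for the space of maps $c:\G\to P_{k-2}$ with $c(\tau\g)=c(\tau)|_{2-k}\g+c(\g)$. Write $B^1$ for the subspace of maps $\g\mapsto v|_{2-k}(\g-1)$, and put $H^1=Z^1/B^1$. For an arbitrary map $\psi:\G\to P_{k-2}$ and $\g\in\G$, define $\alpha\psi(\g):\G\to P_{k-2}$ by
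\[
\alpha\psi(\g)(\tau)=\psi(\tau)-\bigl(\psi(\tau\g)-\psi(\g)\bigr)\big|_{2-k}\g^{-1}.
\]
The definition in \cite{DO}, Section 7, is $H^1_!=H^1_!(\G,P_{k-2})=Z^1_!/B^1_!$, where
\[
Z^1_!=\{\psi:\alpha\psi\in\Hom_0(\G,Z^1)\},\qquad B^1_!=\{\psi:\alpha\psi\in\Hom_0(\G,B^1)\}.
\]
(There $\Hom_0$ is written as parabolic cohomology for the trivial action.) By this very definition, as noted in \cite{Si}, Lemma 5.5, $\alpha$ induces an injection
\[
\alpha_*:H^1_!\longrightarrow\Hom_0(\G,H^1).
\]

For holomorphic $F$ and $G$ on $\HH$ define the period polynomials
\[
\phi_F(\g)=\int_i^{\g^{-1}i}F(z)(z-T)^{k-2}\,dz,\qquad \Phi(F,\bar G)=\phi_F+\overline{\phi_G},
\]
where the last bar conjugates coefficients. The classical Eichler--Shimura theorem, also assumed in \cite{DO}, states that $\Phi$ maps $M_k\oplus\bar S_k$ into $Z^1$ and induces an isomorphism $M_k\oplus\bar S_k\cong H^1$. See \cite{Gu} and \cite{DI}, Section 12.2, and \cite{Sh}, Chapter 8, for the cuspidal part. We use it to identify $H^1$ with $M_k\oplus\bar S_k$.

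\begin{proof}[Proof of Theorem \ref{thmH}]
We begin with a change of variable, as in \cite{DO}. The difference $\phi_F(\tau\g)-\phi_F(\g)$ is an integral from $\g^{-1}i$ to $\g^{-1}\tau^{-1}i$, and substituting $z=\g^{-1}w$ in it gives
\[
\bigl(\phi_F(\tau\g)-\phi_F(\g)\bigr)\big|_{2-k}\g^{-1}=\int_i^{\tau^{-1}i}(F|_k\g^{-1})(w)\,(w-T)^{k-2}\,dw .
\]
For $F\in M_k^2$ we have $F-F|_k\g^{-1}=-\partial F(\g^{-1})=\partial F(\g)$, and therefore
\[
\alpha\phi_F(\g)=\phi_{\partial F(\g)} .
\]
This identity and its conjugate show that $\Phi$ maps $M_k^2\oplus\bar S_k^2$ into $Z^1_!$ and $M_k\oplus\bar S_k$ into $B^1_!$. They also show that the composite
\begin{equation}\label{comp}
M_k^2/M_k\oplus\bar S_k^2/\bar S_k\ \stackrel{\Phi}{\longrightarrow}\ H^1_!\ \stackrel{\alpha_*}{\longrightarrow}\ \Hom_0(\G,M_k\oplus\bar S_k)
\end{equation}
is $(F,\bar G)\mapsto(\partial F,\overline{\partial G})$, which is injective by \eqref{seq}.

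If $k\geqslant4$, the composite is bijective by Corollary \ref{onto}. Since $\alpha_*$ is injective, $\Phi$ is bijective. If $g=0$, the last space in \eqref{comp} is zero, and hence so are the other two.

Let $k=2$ and $g\geqslant1$. The composite has a one-dimensional cokernel by Corollaries \ref{onto} and \ref{two}, so it suffices to show that $\alpha_*$ is onto. Here $H^1=Z^1=\Hom(\G,\C)$. Take $L\in\Hom_0(\G,\C)$ and $c\in\Hom(\G,\C)$. Eliminating $\pi_p$ from \eqref{pres} leaves only the relations $\epsilon_j^{e_j}=1$, and $c(\epsilon_j)=L(\epsilon_j)=0$. So there is a homomorphism on $\G$ of the form
\[
\g\longmapsto\begin{pmatrix}1&c(\g)&-\psi(\g)\\0&1&L(\g)\\0&0&1\end{pmatrix},
\]
obtained by setting $\psi=0$ on the generators other than $\pi_p$. Multiplying two such matrices gives $\psi(\tau)-\psi(\tau\g)+\psi(\g)=L(\g)c(\tau)$, that is, $\alpha\psi=Lc$. The maps $Lc$ span $\Hom_0(\G,H^1)$, so $\alpha_*$ is onto.
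\end{proof}

\section{Abelian integrals}

Here we collect what the proof of Proposition A requires from the theory of Riemann surfaces. For a divisor $D=\sum_Q D(Q)\,Q$ on $X$, let $\mathcal L(D)$ be the space of meromorphic functions with divisor $\geqslant-D$, and $\Omega(D)$ the space of meromorphic differentials with divisor $\geqslant D$. The Riemann--Roch theorem (\cite{FK}, III.4) states that
\begin{equation}\label{RR}
\dim\mathcal L(D)=\deg D-g+1+\dim\Omega(D).
\end{equation}

Suppose that $z_0\in\HH$ lies over $Q\in X$ and has a stabilizer of order $e$. A local coordinate at $Q$ is $\bigl((z-z_0)/(z-\bar z_0)\bigr)^e$, and a local coordinate at a cusp is $q$. The meromorphic differentials on $X$ are the $\omega=f(z)\,dz$ with $f$ a meromorphic automorphic form of weight 2, and these coordinates give
\begin{equation}\label{orders}
\ord_{z_0}f=e\ord_Q\omega+e-1,\qquad \ord_\ca f=\ord_\ca\omega+1 .
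\end{equation}

By an \emph{abelian integral} we mean a meromorphic function $u$ on $\HH$ such that
\[
u(\g z)-u(z)=L(\g)\qquad(\g\in\G)
\]
for some $L\in\Hom_0(\G,\C)$, and such that each $u(\sigma_\ca z)$ is meromorphic at $q=0$. We write $L=\per u$. As $L$ kills all stabilizers, $u$ is locally a meromorphic function of the coordinate on $X$, well defined up to an additive constant. Thus $u$ has a well-defined principal part and pole order at each point of $X$, and $du$ is a meromorphic differential on $X$.

Conversely, every meromorphic differential $\omega$ on $X$ without residues is $du$ for an abelian integral $u$. Indeed $\omega$ has a meromorphic primitive near each point of $X$, so its pull-back to the simply connected $\HH$ has a global meromorphic primitive $u$. Each $u(\g z)-u(z)$ has derivative zero. Near a cusp, $u$ differs by a constant from a local primitive on $X$, so it is fixed by the stabilizer of that cusp and is meromorphic in $q$.

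For $D\geqslant0$, let $\mathcal A(D)$ be the space of abelian integrals whose pole order at each $Q\in X$ is at most $D(Q)$.

\begin{lemma}\label{periods}
For $D\geqslant0$, the space $\per\mathcal A(D)$ has codimension $\dim\Omega(D)$ in $\Hom_0(\G,\C)$.
\end{lemma}

\begin{proof}
The space $\mathcal A(0)$ consists of the primitives of the holomorphic differentials, so it has dimension $g+1$. For $Q\in X$ and $n\geqslant1$, \eqref{RR} gives $\dim\Omega(-nQ)=g+n-1$. Hence there is a differential whose only pole is at $Q$ and has order exactly $n+1$. By the residue theorem it has no residue. Its primitive $u_{Q,n}$ is an abelian integral whose only pole is at $Q$ and has order exactly $n$. Comparing principal parts, we see that the $u_{Q,n}$ with $1\leqslant n\leqslant D(Q)$ form a basis of $\mathcal A(D)/\mathcal A(0)$. So
\[
\dim\mathcal A(D)=\deg D+g+1 .
\]
The kernel of $\per$ on $\mathcal A(D)$ is $\mathcal L(D)$. Subtracting \eqref{RR}, we find that the image has dimension $2g-\dim\Omega(D)$.
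\end{proof}

\section{Proof of Proposition A}

Let $0\neq h\in M_k(\Sigma)$. With $Q$, $z_0$ and $e$ as above, define a divisor $D\geqslant0$ on $X$ by
\[
D(Q)=\Bigl\lfloor\frac{\ord_{z_0}h}{e}\Bigr\rfloor,\qquad
D(\ca)=\begin{cases}\ord_\ca h-1&\text{if }\ca\in\Sigma,\\ \ord_\ca h&\text{if }\ca\in\Sigma'.\end{cases}
\]
By Lemma \ref{periods}, it is enough to prove the following two statements.

\medskip\noindent(i) \emph{The space in Proposition A is $\per\mathcal A(D)$.}

For any meromorphic $u$ we have $(hu)|_k(\g-1)=h\cdot(u\circ\g-u)$. So if $F\in M_k^2(\Sigma)$ and $\partial F=Lh$, then $F/h$ is an abelian integral with periods $L$. Conversely, if $u$ is an abelian integral with periods $L$, then $(hu)|_k(\g-1)=L(\g)h$. In that case $hu\in M_k^2(\Sigma)$ exactly when $hu$ is holomorphic on $\HH$ and at the cusps, and vanishes on $\Sigma$. A pole of $u$ of order $n$ at $Q$ has order $en$ at $z_0$, so $hu$ is holomorphic there if and only if $en\leqslant\ord_{z_0}h$, that is, $n\leqslant D(Q)$. Likewise a pole of order $n$ at $\ca$ is permitted if and only if $n\leqslant D(\ca)$. Thus $hu\in M_k^2(\Sigma)$ if and only if $u\in\mathcal A(D)$.

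\medskip\noindent(ii) \emph{The map $f(z)\,dz\mapsto f/h$ is an isomorphism from $\Omega(D)$ to $M_{2-k}(\Sigma')$.}

This map is a bijection from the meromorphic differentials $\omega=f(z)\,dz$ to the meromorphic automorphic forms of weight $2-k$. For integers $m$ and $n$, the inequality $n\geqslant\lfloor m/e\rfloor$ is equivalent to $en+e-1\geqslant m$. So, by \eqref{orders}, $\ord_Q\omega\geqslant D(Q)$ if and only if $f/h$ is holomorphic at $z_0$. Again by \eqref{orders}, $\ord_\ca\omega\geqslant D(\ca)$ means $\ord_\ca(f/h)\geqslant0$ when $\ca\in\Sigma$, and $\ord_\ca(f/h)\geqslant1$ when $\ca\in\Sigma'$. These are the conditions defining $M_{2-k}(\Sigma')$.

\medskip
This proves Proposition A, and with it Theorems \ref{thmS}, \ref{thmM} and \ref{thmH}.\qed

\section{Further Remarks and Questions}

\begin{enumerate}
\item The proof produces bases. In the cases of Corollary \ref{onto}, let $\{h_j\}$ be a basis of $M_k(\Sigma)$ and $\{L_i\}$ a basis of $\Hom_0(\G,\C)$. Choose $u_{ij}\in\mathcal A(D_j)$ with periods $L_i$, where $D_j$ is the divisor attached to $h_j$ in Section 8. By \eqref{seq}, the forms $h_j$ and $h_ju_{ij}$ make up a basis of $M_k^2(\Sigma)$.

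\item Section 12 of \cite{DO} asks for the dimension of the space $R_k^2$ of those $F\in M_k^2$ for which $\partial F$ takes values in $S_k$. For even $k\geqslant2$, Corollary \ref{onto} with $\Sigma=\emptyset$ gives $\dim R_k^2=\dim M_k+2g\dim S_k$.

\item Can the higher-order dimension formulas of \cite{DS} and \cite{Si} be obtained as briefly, with iterated integrals in place of abelian integrals? We have not pursued this.
\end{enumerate}

\end{document}
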